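\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\re{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\Gm{{\mathbb G}_{\rm m}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\cS{{\mathcal S}}
\def\Id{{\rm Id}}
\newcommand{\com}[2]{[\![#1,#2]\!]}

\begin{document}
\title[Polynomial maps between spheres]{Polynomial maps between spheres in the first seven stems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $n\geq 2$ and $m\leq n+7$. By a theorem of Wood, a real polynomial map $S^m\to S^n$ is constant if a power of two lies in $(n,m]$. We show that in all other cases every homotopy class contains a polynomial map, and that polynomial maps are $C^\infty$-dense. This solves Wood's problem for all target spheres of dimension at most $15$.
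\end{abstract}

\maketitle

\section{Introduction}

Let $S^m\subset\re^{m+1}$ be the unit sphere. A map $S^m\to S^n$ is called {\it polynomial} if its components are restrictions of real polynomials, and a homotopy class is called polynomial if it contains such a map. The problem of deciding which elements of $\pi_m(S^n)$ are polynomial goes back to the work of Baum and Wood. Baum \cite{B} represented every stable class by a quadratic map $\re^{m+1}\setminus 0\to\re^{n+1}\setminus 0$, but such a map need not preserve the unit spheres. Wood \cite{W1} found that for maps which do preserve them there is an arithmetic obstruction: they are all constant if $n<2^k\leq m$ for some $k$.

\begin{Definition}{\rm A pair $(m,n)$ with $m\geq1$ and $n\geq 2$ is {\it admissible} if no power of two lies in the interval $(n,m]$.}
\end{Definition}

For $m=n$ the problem is now solved. Wood realised every degree on odd dimensional spheres, and Turiel \cite{Tu1} every odd degree on even dimensional ones. Very recently Qian and Tang \cite{QT} obtained the even degrees and proved that polynomial self-maps of $S^{2n}$ are $C^\infty$-dense. For $m>n$ the classical examples come from Hopf constructions of orthogonal multiplications (see \cite{Y}), and these are sensitive to the divisibility of $n$. For instance, the multiplication $\C\times\C^k\to\C^k$ gives $k\eta\in\pi_{2k+1}(S^{2k})$, so it produces the Hopf class $\eta$ only when $n\equiv 2\bmod 4$. To our knowledge the problem was open even for $\pi_5(S^4)$ and $\pi_6(S^5)$.

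Two weaker notions have received more attention. One may allow denominators without real zeros, which leads to regular maps \cite{Ba,BK}. One may also allow complex coefficients, which leads to maps of complex affine quadrics \cite{ABH,AFH2,FH,Tu2,W2}. Wood's obstruction applies to neither.

Here we prove that for $m-n\leq 7$ Wood's obstruction is the only one: if $(m,n)$ is admissible, then every element of $\pi_m(S^n)$ is polynomial and every smooth map $S^m\to S^n$ is a $C^\infty$ limit of polynomial maps (Theorem \ref{theorem:main}). This covers all $m$ when $n\leq 15$. The main step holds in every stem. It says that a class represented by an even polynomial map on an odd dimensional sphere is polynomial after any number of suspensions, provided the resulting pair is admissible (Theorem \ref{theorem:susp}). In particular we obtain the whole image of the $J$-homomorphism, in each stem, for all large admissible $n$.

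The suspensions are first represented by regular maps whose poles lie on non-real level sets of a quadratic function. We then remove the poles by applying null-homotopic maps into $SO(n+1)$. The proof adapts four known ideas: Quillen's patching argument \cite{Q}; the approximation by one-parameter subgroups in \cite[Proposition 3.5.3]{PS} and \cite[Section 5]{QT}; the extraction of root elements by means of a reflection, as in Stepanov's work \cite{Sv}; and the use of torsion in motivic homotopy groups, which also underlies the weight shifting of \cite{AFH2,FH}.

\section{Preliminary results}
\label{prelim}

Let $R=\re[S^m]$ be the ring of polynomial functions on $S^m$. It is an integral domain. For a commutative $\re$-algebra $B$ we give $B^N$ the standard bilinear form $\langle\,,\rangle$, with orthogonal groups $O_N(B)\supset SO_N(B)$. A polynomial map $S^m\to S^n$ is then a unit vector in $R^{n+1}$. We write
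\[(b\wedge b')y=\langle b',y\rangle b-\langle b,y\rangle b',\qquad H_uy=y-2\langle u,y\rangle u,\]
where $u$ is a unit vector, and $\com{g}{h}=ghg^{-1}h^{-1}$. If $X$ and $Y$ are nilpotent and commute with $[X,Y]$, then
\begin{equation}
\com{e^X}{e^Y}=e^{[X,Y]}.
\label{eq:heis}
\end{equation}

We will use the following standard fact twice. If $L_0$ is any subgroup of a connected Lie group $L$, the velocities at the identity of the smooth curves contained in $L_0$ form a Lie subalgebra. If this is the whole Lie algebra, then $L_0=L$ by the inverse function theorem.

\begin{Theorem}\cite[Theorem 2]{W1} If a power of two lies in $(n,m]$, every polynomial map $S^m\to S^n$ is constant.
\label{theorem:wood}
\end{Theorem}

We need the converse in order to get started.

\begin{Lemma} If $(m,n)$ is admissible, there is a non-constant polynomial map $S^m\to S^n$.
\label{lemma:nonconstant}
\end{Lemma}

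\begin{proof} By passing to subspheres we may assume that $n$ is a power of two and $m=2n-1$. Let $\cS_d$ be the set of $s\in R$ such that $M^TM=MM^T=s\,\Id$ for some $d\times d$ matrix $M$ over $R$. It is closed under products, and $a^2+s\in\cS_{2d}$ for $a\in R$ and $s\in\cS_d$, as is seen from the matrix
\[\begin{pmatrix}a\,\Id&-M^T\\ M&a\,\Id\end{pmatrix}.\]

Consider lists $s_1\in\cS_{d_1},\dots,s_l\in\cS_{d_l}$, where the $d_j$ are powers of two with sum $2n$ and $(s_1,\dots,s_l)$ maps $S^m$ onto the simplex $\{s_j\geq0,\ \sum s_j=1\}$. The squares of the coordinates form such a list. If $l\geq3$, the smallest $d_j$ occurs at least twice, say as $d_1=d_2$. Then
\[(1-2s_1)^2+4s_1s_2,\quad 4s_1s_3,\quad\dots,\quad 4s_1s_l\]
is a shorter list, with sizes $2d_1,d_3,\dots,d_l$. Indeed, its members add up to $1$, and the points where $s_1=1/2$ already cover the new simplex.

Eventually $l=2$ and $d_1=d_2=n$. Then $4s_1s_2$ is a sum of $n$ squares, and $(1-2s_1)^2+4s_1s_2=1$ defines a polynomial map to $S^n$. It is non-constant because $s_1$ is.
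\end{proof}

Now let $B$ be a commutative $\C$-algebra and $N\geq 6$. If $b,b'\in\C^N$ span a totally isotropic plane and $a\in B$, we set
\[T_{b,b'}(a)=\Id+a\,b\wedge b'\in SO_N(B).\]
These matrices generate a group $EO_N(B)$, and $EO_N(\C)=SO_N(\C)$. Given a subgroup $\Delta\subset SO_N(B)$, let $I(\Delta)$ be the set of $a\in B$ such that $T_{b,b'}(a)\in\Delta$ for all such $b,b'$.

\begin{Lemma} The set $I(\Delta)$ is a $\C$-subspace closed under products. If $\Delta$ is normalised by the real group $O(N)$ and $T_{b,b'}(\C a)\subset\Delta$ for one pair $b,b'$, then $a\in I(\Delta)$.
\label{lemma:level}
\end{Lemma}

\begin{proof} It is clearly a subspace. Extend $b_1,b_2$ to a basis $b_1,b_2,b_3$ of a totally isotropic subspace, and choose dual vectors $b_j^*$ spanning another one. By (\ref{eq:heis}),
\[\com{T_{b_1,b_3}(a)}{T_{b_3^*,b_2}(a')}=T_{b_1,b_2}(aa').\]
The last claim holds because $O(N)$ acts transitively on totally isotropic planes.
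\end{proof}

Finally we recall some facts from $\A^1$-homotopy theory over $\C$. They are used only in Lemma \ref{lemma:power}. Let $Q^j\subset\C^{j+1}$ be the affine quadric of unit vectors, and let $\Sigma^{a,b}$ be the smash product of the simplicial $a$-sphere with $b$ copies of $\Gm$.

\begin{Theorem} Let $\ell\geq3$, and let $\pi_{a,b}$ be the set of pointed $\A^1$-homotopy classes of maps $\Sigma^{a,b}\to\A^\ell\setminus0$.
\begin{enumerate}
\item If $B$ is a smooth $\C$-algebra, two unimodular vectors in $B^\ell$ define $\A^1$-homotopic maps ${\rm Spec}\,B\to\A^\ell\setminus0$ if and only if they differ by a product of elementary matrices {\rm(\cite[Theorem 2.1]{F}, \cite[Remark 8.10]{Mo}, \cite[Corollary 4.2.6]{AHW})}.
\item $Q^{2j}\simeq\Sigma^{j,j}$ and $Q^{2j+1}\simeq\Sigma^{j,j+1}$ {\rm\cite{ADF}}.
\item $\pi_{a,b}$ is trivial for $a\leq\ell-2$. For $a\geq2$ and $b\geq 1$, the self-maps of $\Sigma^{a,b}$ are classified by their degree in $GW(\C)=\Z$ {\rm\cite[Chapter 6]{Mo}}.
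\item $\pi_{a,b}$ is a torsion group for $a\geq2$ and $b>\ell$.
\end{enumerate}
\label{theorem:motivic}
\end{Theorem}

Part (4) follows from the theorem of Asok, Fasel and Hopkins \cite[Section 5]{AFH1} that $\A^\ell\setminus0\to K(\Z(\ell),2\ell-1)$ is a rational $\A^1$-equivalence over any field which is not formally real. Indeed, this gives $\pi_{a,b}\otimes\Q=H^{2\ell-1-a-b}(\C,\Q(\ell-b))$, and motivic cohomology vanishes in negative weight.

\section{A general approximation theorem}
\label{approx}

Write $m=p+r$ with $p$ odd and $p,r\geq1$. We write the points of $S^m$ as
\[v=(x,z)\in\re^{p+1}\oplus\re^r,\qquad t=|z|^2=1-|x|^2,\]
and we fix an orthogonal complex structure $J$ on $\re^{p+1}$.

A non-constant polynomial $D\in\re[t]$ will be called {\it positive} if $D>0$ on all of $\re$. In that case
\[\re[t]/D=\prod_{\tau}\C[t]/(t-\tau)^{k_\tau},\]
where $\tau$ runs over the roots in the upper half plane and $k_\tau$ is the multiplicity. In this way $\re[t]/D$, and hence $R/D$, is a $\C$-algebra. In it $t$ and $1-t$ are squares of units.

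\begin{Lemma} Let $D_1,D_2$ be coprime positive polynomials and $e\in S^m$. There is a polynomial map $\varphi:S^m\to S^m$ with $\varphi\equiv e\bmod D_1$ and $\varphi\equiv-e\bmod D_2$.
\label{lemma:source}
\end{Lemma}

\begin{proof} Let $D=D_1D_2$. The vectors $x,Jx,z\in(R/D)^{m+1}$ are orthogonal and their squared lengths $1-t,1-t,t$ are units. Let $L$ be the special orthogonal group of this ternary form over $\re[t]/D$. It acts on the span of $x,Jx,z$, and we let it act trivially on the orthogonal complement. It is a connected real Lie group, being a product of groups $SO_3(\C[\epsilon]/\epsilon^k)$.

Let $L_0\subset L$ consist of the elements whose action lifts to $SO_{m+1}(R)$. With $v_\theta=x\cos\theta+Jx\sin\theta+z$, the curve $s\mapsto H_{v_{\theta+s}}H_{v_\theta}$ lies in $L_0$ and has velocity
\[2Jx\wedge x+2(-x\sin\theta+Jx\cos\theta)\wedge z.\]
So the velocities of $L_0$ include $X_1=x\wedge z$, $X_2=Jx\wedge z$ and $X_3=x\wedge Jx$. Since
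\[[X_3,X_1]=-(1-t)X_2,\quad [X_3,X_2]=(1-t)X_1,\quad[X_1,X_2]=-tX_3,\]
they include all $\re[t]/D$-multiples of the $X_j$. Hence $L_0=L$.

Let $\Delta$ be the image in $SO_{m+1}(R/D_2)$ of the group of $g\in SO_{m+1}(R)$ with $g\equiv\Id\bmod D_1$. It is normalised by $O(m+1)$. By the Chinese remainder theorem it contains the special orthogonal group of the ternary form over $\re[t]/D_2$. It suffices to find an element of $\Delta$ which reverses some real unit vector. After a conjugation this vector is $e$, and we take $\varphi=ge$.

If $p=1$ we use the element which changes the signs of $x$ and $Jx$. If $r=1$ we use the one which changes the signs of $x$ and $z$. In the remaining cases $p\geq3$ and $m+1\geq6$, and we show that $1\in I(\Delta)$, so that $\Delta\supset SO_{m+1}(\C)$.

Let $(b_j)$ be a unitary basis of the $i$-eigenspace of $J$, and write
\[\xi=\tfrac12(x-iJx)=\sum\zeta_jb_j,\qquad\tfrac12(x+iJx)=\sum\zeta'_j\bar b_j.\]
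Then $\sum\zeta_j\zeta_j'=(1-t)/2$. Let $\sigma_j\in O(m+1)$ change the signs of $b_j$ and $\bar b_j$ and fix their orthogonal complement. For all $\lambda\in\re[t]/D_2$ the group $\Delta$ contains $\exp(\lambda\,\xi\wedge z)$ and its conjugate $\exp(\lambda\,\sigma_1\xi\wedge z)$. The bracket
\[[\xi\wedge z,\sigma_1\xi\wedge z]=t\,\sigma_1\xi\wedge\xi=-2t\zeta_1\,b_1\wedge\xi\]
commutes with both terms. So $\Id+\lambda\zeta_1b_1\wedge\xi\in\Delta$ for all $\lambda$, by (\ref{eq:heis}). Dividing this element by its conjugate under $\sigma_2$ we obtain $T_{b_1,b_2}(2\lambda\zeta_1\zeta_2)$. By Lemma \ref{lemma:level}, $\lambda\zeta_1\zeta_2\in I(\Delta)$.

This holds in every unitary basis. Using the coordinates $(\zeta_1\pm\zeta_2)/\sqrt2$ and $(\zeta_1\pm i\zeta_2)/\sqrt2$ we also get $\lambda\zeta_1^2\in I(\Delta)$. Thus all $\lambda\zeta_j\zeta_k$ lie in $I(\Delta)$, and in the same way so do all $\zeta_j'\zeta_k'$. Multiplying and adding, $\lambda(1-t)^2/4\in I(\Delta)$ for every $\lambda$, and so $1\in I(\Delta)$.
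\end{proof}

\begin{Lemma} Let $(m,n)$ be admissible. Then $R$ is generated as an $\re$-algebra by the products $u_ju_k$ of two components of a polynomial map $u:S^m\to S^n$.
\label{lemma:generate}
\end{Lemma}

\begin{proof} Since $(3,n)$ is admissible and we can restrict to subspheres, we may assume $m\geq3$. The algebra $R'$ generated by these products is $O(m+1)$-invariant, so it is a sum of spaces of spherical harmonics. If it separates points it is dense in $C(S^m)$. It then contains the linear forms and equals $R$.

Call two points equivalent if $R'$ does not separate them. This depends only on their distance. If two distinct, non-antipodal points were equivalent, the classes would be open and $R'$ would consist of constants, contrary to Lemma \ref{lemma:nonconstant}.

Suppose that antipodal points are equivalent. Since $R'$ is stable under composition with polynomial self-maps of $S^m$, each of these is then even or odd. Take $p=1$ and consider the unit vector
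\[w=(w_0,w')=\frac{(t^2+t-1,\;2tx)}{t^2-t+1}\in\re\oplus\re^2\subset\re^{m+1}.\]
Choose $e$ orthogonal to this copy of $\re^3$, and apply Lemma \ref{lemma:source} with $D_1=(t^2-t+1)^2$. The resulting $\varphi$ is non-constant. It cannot be odd, because $\varphi\equiv e\bmod D_1$, so it is even. After a rotation fixing $e$, its first component $\varphi_0$ is not zero.

The map $H_w\varphi=\varphi-2\langle w,\varphi-e\rangle w$ is polynomial. Its component along $e$ is even and non-zero. Its odd part is $-2w_0(\langle w',\varphi\rangle,\varphi_0w')\neq0$. This is a contradiction.
\end{proof}

With this lemma in hand, the argument given in \cite[Section 5]{QT} for self-maps of even dimensional spheres works for every admissible pair.

\begin{Theorem} Let $(m,n)$ be admissible. A smooth map $f:S^m\to S^n$ which is homotopic to a polynomial map is a $C^\infty$ limit of polynomial maps.
\label{theorem:dense}
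\end{Theorem}

\begin{proof} Let $G$ be the closure of $SO_{n+1}(R)$ in $C^\infty(S^m,SO(n+1))$. Let $\mathfrak a$ be the set of smooth $X:S^m\to\mathfrak{so}(n+1)$ such that $e^{sX}\in G$ for all $s\in\re$. By the Trotter formulas $\mathfrak a$ is a closed Lie algebra. It contains the constants and is invariant under conjugation by $O_{n+1}(R)$.

Conjugating by diagonal sign matrices and by permutations, we see that $\mathfrak a=\mathfrak{so}(n+1)\otimes\mathcal A$ for a closed space of functions $\mathcal A$. Since $n+1\geq3$, taking brackets shows that $\mathcal A$ is an algebra. For a polynomial map $u$ and distinct indices $j,k,l$, the $(k,l)$ entry of $H_u(e_j\wedge e_l)H_u$ is $-2u_ju_k$. Rotating $u$ and using $|u|^2=1$, we find that the squares $u_j^2$ also lie in $\mathcal A$. By Lemma \ref{lemma:generate}, $\mathcal A=C^\infty(S^m)$. Hence $G$ contains the identity component of $C^\infty(S^m,SO(n+1))$.

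Let $f_s$ be a smooth homotopy from a polynomial map $f_0$ to $f_1=f$. The solution of $\dot g_s=(\dot f_s\wedge f_s)g_s$ with $g_0=\Id$ satisfies $g_1f_0=f$, and $g_1\in G$.
\end{proof}

\section{The patching construction}
\label{patching}

From now on $(m,n)$ is admissible, and we keep the splitting $m=p+r$ of Section \ref{approx}. If $D$ is positive, the elements of $R[1/D]$ are continuous functions on $S^m$. If $D'$ is positive and coprime to $D$, then
\begin{equation}
R[1/D]\cap R[1/D']=R.
\label{eq:cap}
\end{equation}
Let $\Gamma\subset SO_{n+1}(R)$ and $\Gamma_D\subset SO_{n+1}(R[1/D])$ be the groups of elements which are null-homotopic as maps $S^m\to SO(n+1)$. Both are normalised by $O_{n+1}(R)$. Applying an element of $\Gamma_D$ to a map $S^m\to S^n$ does not change its homotopy class.

\begin{Lemma} Let $D_1,D_2$ be coprime positive polynomials and $\kappa\in SO(n+1)$. There is $\gamma\in\Gamma$ with $\gamma\equiv\Id\bmod D_1$ and $\gamma\equiv\kappa\bmod D_2$.
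\label{lemma:crt}
\end{Lemma}

\begin{proof} Fix $e\in S^m$. The subgroup $L_0=\{\gamma(-e):\gamma\in\Gamma,\ \gamma(e)=\Id\}$ of $SO(n+1)$ is normalised by $O(n+1)$. By Lemma \ref{lemma:generate} there is a polynomial map $u$ with $u(-e)\neq\pm u(e)$. For $X\in\mathfrak{so}(n+1)$, the maps
\[H_ue^{sX}H_u\,H_{u(e)}e^{-sX}H_{u(e)}\in\Gamma\]
give a curve in $L_0$ with velocity $H_{u(-e)}XH_{u(-e)}-H_{u(e)}XH_{u(e)}$. This is non-zero for some $X$, because $H_{u(e)}H_{u(-e)}\neq\pm\Id$. As $O(n+1)$ acts irreducibly on $\mathfrak{so}(n+1)$, we get $L_0=SO(n+1)$.

Now choose $\gamma_0\in\Gamma$ with $\gamma_0(e)=\Id$ and $\gamma_0(-e)=\kappa$, and put $\gamma=\gamma_0\circ\varphi$ with $\varphi$ as in Lemma \ref{lemma:source}.
\end{proof}

The following lemma plays the role of Quillen's splitting lemma \cite{Q}.

\begin{Lemma} Let $D,D'$ be coprime positive polynomials, let $\sigma\in SO_{n+1}(R[1/DD'])$ and let $\kappa\in SO(n+1)$. For every $k\geq1$ there is $h\in\Gamma_D$ such that the entries of $h-\com{\sigma}{\kappa}$ lie in $D^kR[1/D']$.
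\label{lemma:patch}
\end{Lemma}

\begin{proof} Choose $j\geq1$ so that $(DD')^j\sigma$ has entries in $R$. Take $\gamma\in\Gamma$ with $\gamma\equiv\Id\bmod D'^{2j}$ and $\gamma\equiv\kappa\bmod D^{2j+k}$, and set $h=\com{\sigma}{\gamma}$. This map is null-homotopic because $\gamma$ is. The two claims about denominators follow from
\begin{align*}
h&=\gamma^T+\sigma(\gamma-\Id)\sigma^T\gamma^T,\\
h-\com{\sigma}{\kappa}&=\sigma(\gamma-\kappa)\sigma^T\gamma^T+\sigma\kappa\sigma^T(\gamma-\kappa)^T.\qedhere
\end{align*}
\end{proof}

This will be enough for even $n$. For odd $n$ we need more elements of $\Gamma_D$. Given $\alpha,\beta\in\re[t]$ without common real roots, let
\[\varrho(\alpha,\beta)=\frac1{\alpha^2+\beta^2}\begin{pmatrix}\alpha^2-\beta^2&-2\alpha\beta\\2\alpha\beta&\alpha^2-\beta^2\end{pmatrix}\oplus\Id_{n-1}.\]
Factors of this kind are familiar from the dressing of harmonic maps \cite{U}.

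\begin{Lemma} If $n\geq5$ and $D$ is positive, the image $\Delta$ of $\Gamma$ in $SO_{n+1}(R/D)$ contains $EO_{n+1}(R/D)$.
\label{lemma:onto}
\end{Lemma}

\begin{proof} We first show that $\Delta\supset SO_{n+1}(\C)$. Given $\theta\in\C$, choose $\alpha,\beta\in\re[t]$ whose classes in the $\C$-algebra $\re[t]/D$ are $\cos\theta$ and $\sin\theta$. After adding multiples of $D$, we may assume that they are non-constant and have no common real root. Then $D'=\alpha^2+\beta^2$ is positive and $D'\equiv1\bmod D$.

Let $\sigma=\varrho(\alpha,\beta)$ and $\kappa={\rm diag}(1,-1,-1,1,\dots,1)$, so that $\com{\sigma}{\kappa}=\sigma^2$. The element $h$ given by Lemma \ref{lemma:patch} lies in $\Gamma$ by (\ref{eq:cap}). Modulo $D$ it is the rotation by the complex angle $4\theta$ in the first coordinate plane. These rotations and their real conjugates generate $SO_{n+1}(\C)$. In particular $1\in I(\Delta)$.

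Now let $u:S^m\to S^n$ be polynomial. Let $b_1,b_2,b_3$ be a basis of a totally isotropic subspace of $\C^{n+1}$, and put $c_j=\langle u,b_j\rangle$ and $y_j=c_jb_1-c_1b_j$. Note that $\langle y_j,u\rangle=0$. Consider
\[X=H_u(b_1\wedge b_2)H_u=b_1\wedge b_2-2y_2\wedge u,\qquad Y=b_1\wedge b_3.\]
Since $H_u$ normalises $\Delta$, both $e^Y$ and $e^{\lambda X}$ lie in $\Delta$ for $\lambda\in\C$. As $Yb_j=0$ and $Yu=y_3$, we have
\[[Y,X]=-2y_2\wedge y_3=-2\left(c_1^2\,b_2\wedge b_3+c_1c_3\,b_1\wedge b_2-c_1c_2\,b_1\wedge b_3\right).\]
This matrix annihilates $u$ and the $b_j$, so it commutes with $X$ and $Y$. By (\ref{eq:heis}), $\Id+\lambda[Y,X]\in\Delta$. Multiply it by its conjugate under an element of $SO_{n+1}(\C)$ which reverses $b_1$ and fixes $b_2,b_3$. The product is $T_{b_2,b_3}(-4\lambda c_1^2)$.

Thus $\langle u,b\rangle^2\in I(\Delta)$ for every isotropic $b$. These squares span the trace-free quadratic forms in $u$, and $|u|^2=1\in I(\Delta)$. So all $u_ju_k$ lie in $I(\Delta)$, and Lemmas \ref{lemma:level} and \ref{lemma:generate} give $I(\Delta)=R/D$.
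\end{proof}

For a positive polynomial $D$ we introduce the $\C$-algebras
\[\cO=\varprojlim R/D^k,\qquad\cK=\cO[1/D].\]
Here $D$ is not a zero divisor in $\cO$, and $\cO/D^k=R/D^k$. Therefore an element of $R[1/D]$ whose image in $\cK$ lies in $\cO$ belongs to $R$. We can now show that a pole which can be removed formally can be removed globally.

\begin{Theorem} Let $n\geq5$ and let $f$ be a unit vector in $R[1/D]^{n+1}$. If $\varepsilon f\in\cO^{n+1}$ for some $\varepsilon\in EO_{n+1}(\cK)$, then $f$ is homotopic to a polynomial map.
\label{theorem:pole}
\end{Theorem}

\begin{proof} We may assume that $D$ is monic and square-free. The sets $D^k\cO$ make $\cK$ a topological ring. Let $\Delta$ be the closure of the image of $\Gamma_D$ in $SO_{n+1}(\cK)$. It is a group normalised by $O(n+1)$. Lemma \ref{lemma:onto}, applied to the powers of $D$, shows that $\cO\subset I(\Delta)$.

Write $\prod(t-\tau)=\alpha+i\beta$ with $\alpha,\beta\in\re[t]$, the product being over the roots of $D$ in the upper half plane. Then $D=\alpha^2+\beta^2$, and $\alpha-i\beta$ is a unit of $\cO$. The map $\varrho=\varrho(\alpha,\beta)$ factors through $t\in[0,1]$, so it lies in $\Gamma_D$. It multiplies $b=e_1-ie_2$ by $D/(\alpha-i\beta)^2$ and fixes $b'=e_3-ie_4$. Hence
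\[\varrho^{-k}\,T_{b,b'}(\cO)\,\varrho^k=T_{b,b'}(D^{-k}\cO),\]
and Lemma \ref{lemma:level} gives $I(\Delta)=\cK$. In particular $\varepsilon\in\Delta$. If $h\in\Gamma_D$ is close enough to $\varepsilon$, then $hf\in\cO^{n+1}$. So $hf$ is a polynomial map homotopic to $f$.
\end{proof}

\section{Removing the poles of a suspension}

Let $\re^{n+1}=\re^{n_1}\oplus\re^{n_2}$. We consider vectors $\Phi$ and $Z$, in the first and second summand respectively, with entries in $R[1/(1-t)]$ and with $|\Phi|^2=1$, $|Z|^2=t$. An even polynomial map on $S^p$ can be written as a homogeneous one of some degree $2d$, and we have two situations in mind.

\begin{enumerate}
\item[(a)] $F:S^p\to S^q$ is an even polynomial map and $(n_1,n_2)=(q+1,r)$. We put $\Phi=F(x)/(1-t)^d$, $Z=z$ and $\Theta=\pi/2$.
\item[(b)] $g:S^p\to SO(r)$ is an even polynomial map and $(n_1,n_2)=(1,r)$. We put $\Phi=1$, $Z=g(x)z/(1-t)^d$ and $\Theta=\pi$.
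\end{enumerate}
For a continuous $\theta:[0,1]\to\re$ with $\theta(0)=0$ and $\theta(1)=\Theta$, the formula
\[f_\theta=\cos\theta(t)\,\Phi+\frac{\sin\theta(t)}{\sqrt t}\,Z\]
defines a continuous map $S^m\to S^n$. By linear interpolation its homotopy class does not depend on $\theta$. In (a) it is the $r$-fold suspension of $F$. In (b) it is the Hopf construction of $g$, that is, the image of $g$ under the $J$-homomorphism up to sign.

We choose the angles so that $f_\theta$ is rational. Fix $\theta_1\in(0,\pi)$ and an integer $K>d$. Let $P$ be the Taylor polynomial of $\sqrt t$ at $t=1$ of degree $2K-1$, and set
\[\alpha=P+M(1-t)^{2K},\qquad\beta=\tan(\theta_1/2),\qquad D=\alpha^2+\beta^2t.\]
For large $M$ we have $\alpha>0$ on $[0,1]$ and $\alpha^2>\beta^2|t|$ for $t\leq0$, so $D$ is positive. We call
\[\theta(t)=2\arctan(\beta\sqrt t/\alpha)\]
a {\it rational angle} with end value $\theta_1$ and denominator $D$. It satisfies $\theta(0)=0$ and
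\begin{equation}
\theta=\theta_1+O((1-t)^{2K}),\qquad e^{i\theta}=\frac{\alpha+i\beta\sqrt t}{\alpha-i\beta\sqrt t}.
\label{eq:angle}
\end{equation}
Thus $\cos k\theta$ and $\sin(k\theta)/\sqrt t$ lie in $\re[t,1/D]$ for all integers $k$. If $k\theta_1=\Theta$, the first equation in (\ref{eq:angle}) shows that the denominators $(1-t)^d$ cancel, and $f_{k\theta}$ has entries in $R[1/D]$.

\begin{Lemma} In (a) and in (b), the class of $f_\theta$ is polynomial if $n_1$ or $n_2$ is even.
\label{lemma:even}
\end{Lemma}

\begin{proof} Choose rational angles $\theta,\theta'$ with end value $\Theta/2$ and coprime denominators $D,D'$. This is possible because a given non-real number is a root of $D$ for at most two values of $M$. Put $\psi=\theta'-\theta$ and $X=Z\wedge\Phi$. The rotation by $\psi$ in the plane of $\Phi$ and $Z$ is
\[\sigma=\Id+\frac{\sin\psi}{\sqrt t}\,X+\frac{1-\cos\psi}{t}\,X^2.\]
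Since $\psi(0)=0$ and $\psi=O((1-t)^{2K})$, it lies in $SO_{n+1}(R[1/DD'])$.

By hypothesis one of the two matrices $\pm(\Id_{n_1}\oplus-\Id_{n_2})$ has determinant $1$; call it $\kappa$. It conjugates $\sigma$ to $\sigma^{-1}$, so
\[f_{2\theta'}=\sigma^2f_{2\theta}=\com{\sigma}{\kappa}f_{2\theta}.\]
Choose $k$ so that $D^kf_{2\theta}$ has entries in $R$, and take $h\in\Gamma_D$ as in Lemma \ref{lemma:patch}. Then $hf_{2\theta}$ has entries in $R[1/D]$. On the other hand, $f_{2\theta'}$ and $hf_{2\theta}-f_{2\theta'}$ have entries in $R[1/D']$. By (\ref{eq:cap}), $hf_{2\theta}$ is polynomial.
\end{proof}

When $n_1$ and $n_2$ are both odd there is no such $\kappa$. We then replace $2\theta$ by a larger multiple $k\theta$ and appeal to Theorem \ref{theorem:pole}. The multiple is supplied by the next lemma, which concerns complex quadrics only.

\begin{Lemma} Let $p$ and $r$ be odd, let $q\geq2$ be even, and suppose $n=q+r\geq5$. Let $F:Q^p\to Q^q$ be a morphism and let $B$ be the coordinate ring of $\Gm\times Q^p\times Q^{r-1}$. Then for some $k\geq1$ the unit vector
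\[V_k(w,x,z)=\left(\frac{w^k-w^{-k}}{2i}\,F(x),\ \frac{w^k+w^{-k}}2\,z\right)\in B^{n+1}\]
is carried to a constant vector by an element of $EO_{n+1}(B)$.
\label{lemma:power}
\end{Lemma}

\begin{proof} Write $n+1=2\ell$, and let $b_j$ and $b_j^*$ be dual bases of two complementary totally isotropic subspaces. The $b_j$-coordinates of $V_k$ form a unimodular vector, that is, a morphism
\[U_k:\Gm\times Y\to\A^\ell\setminus0,\qquad Y=Q^p\times Q^{r-1}.\]
It is enough to show that $U_k$ is $\A^1$-homotopic to a constant. Indeed, the matrices $T_{b_j,b_l^*}(a)$ with $j\neq l$ act on these coordinates as the elementary matrices. By Theorem \ref{theorem:motivic}(1) we can then bring $V_k$ to the form $b_1+\frac12b_1^*+\sum_{j\geq2}a_jb_j^*$, and the matrices $T_{b_1^*,b_j^*}(a_j)$ remove the last sum.

Put $c=(r-1)/2$ and $d=(p-1)/2$, so that $Q^{r-1}\simeq\Sigma^{c,c}$ and $Q^p\simeq\Sigma^{d,d+1}$. Note that $c=\ell-1-q/2\leq\ell-2$. On $\{1\}\times Y$ the map $U_1$ factors through $Q^{r-1}$, so it is null there by Theorem \ref{theorem:motivic}(3). Hence it factors up to homotopy through a map
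\[U:\Gm\wedge Y_+\to\A^\ell\setminus0.\]
Then $U_k$ factors through $U\circ\mu_k$, where $\mu_k$ is induced by $w\mapsto w^k$.

The subspaces ${\rm pt}\subset Q^p\subset Q^p\vee Q^{r-1}\subset Y$ give a filtration of $\Gm\wedge Y_+$ which is preserved by $\mu_k$. Its successive quotients are
\[\Sigma^{0,1},\qquad\Sigma^{d,d+2},\qquad\Sigma^{c,c+1},\qquad\Sigma^{c+d,c+d+2}.\]
For each of these spheres $\Sigma^{a,b}$, either $a\leq\ell-2$, or else $a\geq\ell-1\geq2$ and $b=a+2>\ell$. In the first case $\pi_{a,b}$ is trivial. In the second it is a torsion group, on which $\mu_k$ acts as multiplication by its degree $k$.

Suppose $U\circ\mu_k$ is null on one stage of the filtration. Its restriction to the next stage then comes from an element of the corresponding $\pi_{a,b}$. If $k'$ is the order of that element, $U\circ\mu_{kk'}$ is null on the next stage. After four steps the lemma follows.
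\end{proof}

\begin{Theorem} Let $F:S^p\to S^q$ be a polynomial map with $p$ odd and $F(-x)=F(x)$. If $(p+r,q+r)$ is admissible, the $r$-fold suspension of $F$ is homotopic to a polynomial map.
\label{theorem:susp}
\end{Theorem}

\begin{proof} We may assume that $r\geq1$ and that $F$ is not null-homotopic. By Lemma \ref{lemma:even} we may also assume that $q$ is even and $r$ is odd. Then $p>q\geq2$, so $m>n$. Since $n$ is odd and $(m,3)$ is not admissible for $m>3$, we have $n\geq5$.

Apply Lemma \ref{lemma:power} to the complexification of $F$ to obtain $k$. Let $\theta$ be a rational angle with end value $\pi/2k$ and denominator $D$. Choose square roots of $t$ and $1-t$ in $\cO$, and choose $\zeta\in\C$ with $\zeta^k=i$. The elements $\alpha\pm i\beta\sqrt t$ are units of $\cK$, since their product is $D$. So there is a homomorphism of $\C$-algebras $B\to\cK$ given by
\[w\mapsto\zeta\,\frac{\alpha-i\beta\sqrt t}{\alpha+i\beta\sqrt t},\qquad x\mapsto\frac x{\sqrt{1-t}},\qquad z\mapsto\frac z{\sqrt t}.\]
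By (\ref{eq:angle}) it sends $w^k$ to $ie^{-ik\theta}$, and hence $V_k$ to $f_{k\theta}$. Therefore an element of $EO_{n+1}(\cK)$ carries $f_{k\theta}$ to a constant vector, and Theorem \ref{theorem:pole} applies.
\end{proof}

\section{The first seven stems}

Every integer is the degree of a polynomial self-map of $S^m$ \cite{W1,Tu1,QT}. (The case due to Qian and Tang also follows from Theorem \ref{theorem:susp}, by suspending Wood's homogeneous maps of even degree.) Composing with these maps, we see that all multiples of a polynomial class are polynomial.

An admissible pair satisfies $m\leq2n-1$, with equality only if $n$ is a power of two. Outside this case the group $\pi_m(S^n)$ is stable. For $m-n\leq7$ there are therefore just three unstable groups to consider.

\begin{Lemma} All elements of $\pi_3(S^2)$, $\pi_7(S^4)$ and $\pi_{15}(S^8)$ are polynomial.
\label{lemma:unstable}
\end{Lemma}

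\begin{proof} The first group is generated by the Hopf map. Let $n=4$ or $8$. The homomorphism $J:\pi_{n-1}(SO(n))\to\pi_{2n-1}(S^n)$ is onto. Indeed, it is onto after one suspension, and the kernel of that suspension is generated by the Whitehead square, which is the image of the characteristic map of $TS^n$ up to sign.

Every element of $\pi_{n-1}(SO(n))$ is represented by a map $g(x)z=x^jzx^l$ with $j,l\in\Z$, the product being that of the quaternions or the octonions \cite{St,TSY}. Writing $\bar x$ for $x^{-1}$, the map $g$ is a homogeneous polynomial of degree $k=|j|+|l|$. If $k$ is even, Lemma \ref{lemma:even} applies in situation (b).

If $k$ is odd, put $A=|x|^2=1-t$. The polynomial $1+A+\dots+A^{k-1}$ has no real roots, so it equals $|\lambda(t)|^2$ for some $\lambda\in\C[t]$. Letting $\C$ act on $\re^n=\C^{n/2}$, we obtain a polynomial map
\[(x,z)\mapsto\left(2A^k-1,\ 2\lambda(t)\,g(x)z\right)\in S^n.\]
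Deforming the argument of $\lambda$ to zero on $[0,1]$ turns it into the Hopf construction of $g$.
\end{proof}

Let $\phi(s)$ be the number of integers in $[1,s]$ congruent to $0,1,2$ or $4$ modulo $8$.

\begin{Theorem} Let $s\geq1$ and $n\geq2^{\phi(s)}$. If $(n+s,n)$ is admissible, every element in the image of $J:\pi_s(SO(n))\to\pi_{n+s}(S^n)$ is polynomial.
\label{theorem:J}
\end{Theorem}

\begin{proof} Apart from the three cases of Lemma \ref{lemma:unstable} we have $n\geq s+2$. So $\pi_s(SO(n))=\pi_s(SO)$ is cyclic, and it suffices to treat a generator.

Let $s=1$ or $s\equiv3\bmod4$, and let $N=2^{\phi(s)}$. An irreducible Clifford module gives an orthogonal multiplication $\re^{s+1}\times\re^N\to\re^N$, and the resulting map $S^s\to SO(N)$ generates $\pi_s(SO)$ \cite{ABS}. Its Hopf construction
\[S^{s+N}\to S^N,\qquad(x,y)\mapsto(|x|^2-|y|^2,\ 2x\cdot y),\]
is even and $s+N$ is odd. So Theorem \ref{theorem:susp} applies with $r=n-N$.

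If $s\geq8$ and $s\equiv0,1\bmod 8$, the generator of $\pi_s(SO)$ is that of $\pi_{s-1}(SO)$ composed with $\eta$. Its image under $J$ is a composite $S^{n+s}\to S^{n+s-1}\to S^n$. Both pairs are admissible, so both classes are polynomial by induction. For all other $s$ the group $\pi_s(SO)$ vanishes.
\end{proof}

It remains to go through the list of stems.

\begin{Theorem} Let $n\geq2$ and $m\geq1$, and suppose that $m-n\leq7$ or $n\leq15$. If a power of two lies in $(n,m]$, every polynomial map $S^m\to S^n$ is constant. Otherwise every element of $\pi_m(S^n)$ is represented by a polynomial map, and polynomial maps are dense in $C^\infty(S^m,S^n)$.
\label{theorem:main}
\end{Theorem}

\begin{proof} The first statement is Theorem \ref{theorem:wood}. Let $(m,n)$ be admissible and put $s=m-n$. If $n\leq15$, admissibility already forces $s\leq7$. By Theorem \ref{theorem:dense} it suffices to show that every class is polynomial. By Lemma \ref{lemma:unstable} we may assume that $\pi_m(S^n)$ is stable, and we read off its generators from \cite{To}.

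For $s<0$ and $s=4,5$ the group is zero. The case $s=0$ was recalled above. For $s=1,3,7$ we have $n\geq s+1=2^{\phi(s)}$, and the group is generated by the Hopf class $\eta$, $\nu$ or $\sigma$. This class lies in the image of $J$, so Theorem \ref{theorem:J} applies. For $s=2$ and $s=6$ the only non-zero elements are $\eta^2$ and $\nu^2$. They are composites $S^{n+s}\to S^{n+s/2}\to S^n$ in which both pairs are admissible, and hence they are polynomial.
\end{proof}

\begin{Remark}{\rm For $m-n\geq8$ we have not solved the problem. Theorems \ref{theorem:dense} and \ref{theorem:susp} hold there, and they cover all products of elements of the image of $J$ for large admissible $n$. The first classes left open by our argument are $\epsilon$ and $\bar\nu$ in the eighth stem, beginning with $\pi_{24}(S^{16})$. The proof also gives no bound on the algebraic degree of the representatives, and we do not know the least degree of an essential polynomial map $S^5\to S^4$.}
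\end{Remark}

\begin{thebibliography}{99}

\bibitem{ABH} A. Asok, T. Bachmann, M.J. Hopkins, {\it Algebraic vs. analytic: a survey,} arXiv:2607.26190.

\bibitem{ADF} A. Asok, B. Doran, J. Fasel, {\it Smooth models of motivic spheres and the clutching construction,} Int. Math. Res. Not. (2017) 1890--1925.

\bibitem{AFH1} A. Asok, J. Fasel, M.J. Hopkins, {\it Localization and nilpotent spaces in $\A^1$-homotopy theory,} Compos. Math. {\bf 158} (2022) 654--720.

\bibitem{AFH2} A. Asok, J. Fasel, M.J. Hopkins, {\it Algebraic vector bundles and $p$-local $\A^1$-homotopy theory,} arXiv:2008.03363.

\bibitem{AHW} A. Asok, M. Hoyois, M. Wendt, {\it Affine representability results in $\A^1$-homotopy theory, II,} Geom. Topol. {\bf 22} (2018) 1181--1225.

\bibitem{ABS} M.F. Atiyah, R. Bott, A. Shapiro, {\it Clifford modules,} Topology {\bf 3} (1964), suppl. 1, 3--38.

\bibitem{Ba} J. Banecki, {\it Algebraic homotopy classes,} arXiv:2402.05205.

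\bibitem{B} P.F. Baum, {\it Quadratic maps and stable homotopy groups of spheres,} Illinois J. Math. {\bf 11} (1967) 586--595.

\bibitem{BK} J. Bochnak, W. Kucharz, {\it Realization of homotopy classes by algebraic mappings,} J. Reine Angew. Math. {\bf 377} (1987) 159--169.

\bibitem{F} J. Fasel, {\it Some remarks on orbit sets of unimodular rows,} Comment. Math. Helv. {\bf 86} (2011) 13--39.

\bibitem{FH} J. Fasel, W. Hornslien, {\it Exotic Hopf maps, weight shifting and applications to vector bundles,} arXiv:2604.12541.

\bibitem{Mo} F. Morel, {\it $\A^1$-algebraic topology over a field,} Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{PS} A. Pressley, G. Segal, {\it Loop groups,} Oxford University Press, 1986.

\bibitem{QT} C. Qian, Z. Tang, {\it The Wood problem on polynomial maps from a sphere to itself,} arXiv:2612.42817.

\bibitem{Q} D. Quillen, {\it Projective modules over polynomial rings,} Invent. Math. {\bf 36} (1976) 167--171.

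\bibitem{St} N. Steenrod, {\it The topology of fibre bundles,} Princeton University Press, 1951.

\bibitem{Sv} A. Stepanov, {\it Subring subgroups in Chevalley groups with doubly laced root systems,} J. Algebra {\bf 362} (2012) 12--29.

\bibitem{To} H. Toda, {\it Composition methods in homotopy groups of spheres,} Princeton University Press, 1962.

\bibitem{TSY} H. Toda, Y. Saito, I. Yokota, {\it Note on the generator of $\pi_7(SO(n))$,} Mem. Coll. Sci. Univ. Kyoto Ser. A {\bf 30} (1957) 227--230.

\bibitem{Tu1} F.-J. Turiel, {\it Polynomial maps and even dimensional spheres,} Proc. Amer. Math. Soc. {\bf 135} (2007) 2665--2667.

\bibitem{Tu2} F.-J. Turiel, {\it Complex polynomial representation of $\pi_{n+1}(S^n)$ and $\pi_{n+2}(S^n)$,} arXiv:math/0702324.

\bibitem{U} K. Uhlenbeck, {\it Harmonic maps into Lie groups: classical solutions of the chiral model,} J. Differential Geom. {\bf 30} (1989) 1--50.

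\bibitem{W1} R. Wood, {\it Polynomial maps from spheres to spheres,} Invent. Math. {\bf 5} (1968) 163--168.

\bibitem{W2} R. Wood, {\it Polynomial maps of affine quadrics,} Bull. London Math. Soc. {\bf 25} (1993) 491--497.

\bibitem{Y} P. Yiu, {\it Quadratic forms between spheres and the non-existence of sums of squares formulae,} Math. Proc. Cambridge Philos. Soc. {\bf 100} (1986) 493--504.

\end{thebibliography}

\end{document}
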